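\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\G{\Gamma}
\def\bn{\mathbf{n}}
\newcommand{\mcf}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Hall rays for modular billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Markov spectrum of modular billiards at $i$ contains $[3,\infty)$ and that its part below $3$ has dimension less than $0.9$, so that its Hall ray begins exactly at $3$. The spectrum at the corner $\rho$ is the half-line $[\sqrt3,\infty)$.
\end{abstract}

\maketitle

\section{Introduction}

The group $\G=\mathrm{PGL}(2,\Z)$ acts on the hyperbolic plane $\HH$ as the group generated by the reflections in the sides of
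\[
\T=\{z\in\HH;\ 0\le \operatorname{Re}z\le\tfrac12,\ |z|\ge1\}.
\]
The corners of this triangle are $i$, $\rho=\frac12(1+\sqrt{-3})$ and the cusp $\infty$. Write $\langle\alpha,\beta\rangle$ for the geodesic with endpoints $\alpha,\beta$. Folding a geodesic into $\T$ by means of $\G$ produces a {\it modular billiard} $\B$, which the geodesic is said to {\it induce}. The billiard is {\it proper} if neither endpoint is rational or $\infty$.

Doubling the maximal heights of all billiards gives the classical Markov spectrum $\M_\infty$ (see \cite{CF}). Markov determined its part below the first limit point. Hall \cite{Ha} showed that it contains a half-line. Freiman \cite{Fr} found by a long computation that the largest such half-line, the {\it Hall ray}, begins at $4.5278\dots$ and is preceded by a gap. Moreira \cite{Mo} proved that the Hausdorff dimension of $\M_\infty\cap(0,t)$ is continuous in $t$ and is positive as soon as $t$ passes the first limit point. Recently Yamada \cite{Ya} found intervals in $\M_\infty$ below the Hall ray. Hall rays at the cusps of other surfaces are treated in \cite{SS} and \cite{AMU}.

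Andersen and Duke \cite{AD} replaced the cusp by a point $z\in\T$. With $\delta_z(\B)$ the hyperbolic distance from $z$ to $\B$, put
\[
\lambda_z(\B)=\frac1{\sinh\delta_z(\B)},
\]
and let $\M_z$ be the set of finite values of $\lambda_z$. Their main theorem locates the bottom of $\M_i$.

\begin{theorem}[Andersen--Duke]\label{AD}
The first three points of $\M_i$ are $\frac12\sqrt{21}$, $\frac23\sqrt{14}$ and
\[
\tau=\tfrac13(3+\sqrt{21})=2.5275\dots.
\]
Each comes from exactly one billiard, and $\M_i$ accumulates at $\tau$.
\end{theorem}

They also showed that $3\in\M_i$, and they left the rest of the spectrum open. To our knowledge it has remained so. Our main result gives the analogues for $\M_i$ of the theorems of Hall and Freiman and finds where the dimension becomes positive.

\begin{theorem}\label{main}
The largest half-line contained in $\M_i$ is $[3,\infty)$. More precisely:
\begin{enumerate}
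\item[(i)] $[3,\infty)\subset\M_i$;
\item[(ii)] $\M_i\cap(0,3)$ has upper box dimension less than $0.9$, so it is nowhere dense and has measure zero;
\item[(iii)] $\M_i\cap(0,t)$ has positive Hausdorff dimension for every $t>\tau$;
\item[(iv)] $3$ is a limit point of $\M_i\cap(0,3)$.
\end{enumerate}
\end{theorem}

Thus $\M_i$ differs from $\M_\infty$ in three ways. No gap adjoins its Hall ray, it contains no interval below the ray, and the dimension of $\M_i\cap(0,t)$ jumps at $t=3$. By Theorem \ref{AD} the range in (iii) is best possible.

We do not compute the exact dimension of the part below $3$, but we can describe all the billiards that contribute to it. For a doubly infinite sequence $\bn=(n_j)$ of integers $n_j\ge4$ put
\[
U_j=\mcf{n_{j+1},n_{j+2},\dots},\quad V_j=\mcf{n_j,n_{j-1},\dots},\quad\text{where}\quad
\mcf{a,b,c,\dots}=a-\cfrac1{b-\cfrac1{c-\cdots}}.
\]
Let $\B_\bn$ be the billiard induced by $\langle U_0,1/V_0\rangle$, and let
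\[
\Phi(U,V)=\frac{UV-1}{\min(U+V,\ UV+1-2U-V,\ UV+1-U-2V)}.
\]

\begin{theorem}\label{below}
We have $\lambda_i(\B_\bn)=\sup_j\Phi(U_j,V_j)$. The billiards with $\lambda_i<3$ are exactly those $\B_\bn$ for which no two consecutive entries of $\bn$ equal $4$ and
\[
\sup_j\,(U_j-3)(V_j-3)<10.
\]
\end{theorem}

It is also shown in \cite{AD} that $\sqrt3$ is both the minimum and a limit point of $\M_\rho$, and the question of other points $z$ is raised there. Our method determines the entire spectrum for all $z$ in a region containing $\rho$.

\begin{theorem}\label{other}
If $z=x+iy\in\T$ and $x>0$, then $[y/x,\infty)\subset\M_z$. Equality holds if $x\ge\frac14$ and $|z|^2\le1+2x$. In particular,
\[
\M_\rho=[\sqrt3,\infty)\qquad\text{and}\qquad\M_{(1+\sqrt{-7})/2}=[\sqrt7,\infty).
\]
\end{theorem}

The billiard induced by $\langle\frac13,\infty\rangle$ begins and ends at the cusp and has $\lambda_i=3$. To obtain a prescribed larger value we join near copies of it by long excursions into the cusp, correcting the two ends of the geodesic in turn. The idea of alternating greedy corrections comes from Shulga \cite{Sh} (see also \cite{GN}). He used it to write every number in $[0,\frac1{k-1}]$ as a sum of two continued fractions with partial quotients at least $k$. In our setting successive approximants have determinant $3$ rather than $1$. The method still works because every real number lies within distance $1$ of an integer prime to $3$.

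In \S\ref{forms} we collect formulas for distances, and in \S\ref{chains} we give the greedy construction. Part (i) of Theorem \ref{main} is proved in \S\ref{ray}. We prove Theorem \ref{below} in \S\ref{seq} and deduce the remaining parts of Theorem \ref{main} in \S\ref{dim}. Theorem \ref{other} is proved in \S\ref{pts}.

\section{Quadratic forms and distances}\label{forms}

Let $\delta$ denote hyperbolic distance and let the geodesic $S$ induce $\B$.

\begin{lemma}\label{near}
We have $\delta_z(\B)=\delta(\G z,S)$. If $S$ is covered by some family of $\G$-images of $\T$, then in computing this distance it suffices to use the points of $\G z$ in these triangles.
\end{lemma}

\begin{proof}
Let $p$ be interior to $\T$. A point outside $\T$ is strictly separated from $p$ by the line through one of the sides, and reflection in that line brings it closer to $p$. So the point of $\G z$ nearest to $p$ lies in $\T$ and equals $z$. By continuity $z$ is a nearest point for every $p\in\T$. Both statements follow.
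\end{proof}

A nonzero vector $(X,Y)\in\R^2$ represents the boundary point $X/Y$. Write $[v,w]$ for the determinant of two vectors. To $p\in\HH$ we attach the positive definite form
\[
H(X,Y)=H_p(X,Y)=\frac{|X-pY|^2}{\operatorname{Im}p}.
\]
It satisfies $H_{\gamma p}(\gamma v)=H_p(v)$ for $\gamma\in\G$. If $H(v,w)$ is the symmetric bilinear form with $H(v,v)=H(v)$, then
\begin{equation}\label{Hdet}
H(v)H(w)=H(v,w)^2+[v,w]^2.
\end{equation}
If $\xi,\eta$ represent the endpoints of $S$, put
\[
Q(v)=\pm\frac{[v,\xi][v,\eta]}{[\xi,\eta]},\qquad B(v,w)=Q(v+w)-Q(v)-Q(w),
\]
with either choice of sign. The form $Q$ has discriminant $1$. Hence for independent $v,w$ and $q=|[v,w]|$ we have $B(v,w)^2=q^2+4Q(v)Q(w)$, which gives
\begin{equation}\label{Blow}
|B(v,w)|\ge q-\tfrac4q|Q(v)Q(w)|.
\end{equation}
Moreover,
\begin{equation}\label{dist}
q^2\sinh\delta(p,S)=|H(w)Q(v)+H(v)Q(w)-H(v,w)B(v,w)|.
\end{equation}
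Indeed, for the standard basis this is the usual formula (see \cite[\S4]{AD})
\begin{equation}\label{dist0}
\sinh\delta(x+iy,S)=y^{-1}|Q(x,1)+y^2Q(1,0)|,
\end{equation}
and a change of basis multiplies both sides of \eqref{dist} by the square of its determinant. The basis $\xi,\eta$ gives
\begin{equation}\label{cot}
\sinh\delta(p,S)=\frac{|H(\xi,\eta)|}{|[\xi,\eta]|}.
\end{equation}

\section{Chains of cusps}\label{chains}

Say that a sequence of vectors {\it leads to} $\xi$ if either it ends with a multiple of $\xi$, or it is infinite, its lengths tend to infinity and the lines it spans tend to $\R\xi$. A {\it chain} for $S$ is a sequence of primitive vectors of $\Z^2$ that leads to $\xi$ in one direction and to $\eta$ in the other. Two consecutive vectors form a {\it link}.

Fix $z\in\T$ and $\lambda>0$. Give $\R^2$ the Euclidean norm $|v|=H_z(v)^{1/2}$, and let $g$ be a rotation for this norm through an angle $\phi$ with $|\tan\phi|=\lambda$. For a unit vector $\xi$ put $\eta=g^{-1}\xi$. By \eqref{Hdet} and \eqref{cot}, the corresponding geodesic satisfies
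\begin{equation}\label{tangent}
\sinh\delta(z,S)=\lambda^{-1},\qquad |[\xi,\eta]|^{-1}=\sqrt{1+\lambda^{-2}}.
\end{equation}
To prove $\lambda\in\M_z$ it suffices to choose $\xi$ so that no point of $\G z$ is closer to $S$ than $z$ is. We will choose a direction that is well approximated by two lattices at once. Let $L_j=\Z^2$ for even $j$ and $L_j=g\Z^2$ for odd $j$.

\begin{proposition}\label{greedy}
Let $(q,\vartheta)$ be $(3,1)$ or $(1,\frac12)$. Let $u_1\in L_1$ and $u_2\in L_2$ be primitive, and suppose that $c,D>0$ satisfy
\[
|[u_1,u_2]|\le D,\qquad c(q-c\vartheta^2D^2)\ge1,\qquad c\vartheta D<1.
\]
Put $D_j=\vartheta^{j-1}D$. Then there are a unit vector $\xi$ and a finite or infinite sequence $u_1,u_2,\dots$ of primitive vectors $u_j\in L_j$, with $|[u_j,u_{j+2}]|=q$, whose odd and even subsequences both lead to $\xi$. The numbers $t_j=|[u_j,\xi]|$ and $E_j=t_j|u_j|$ satisfy
\begin{align}
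t_{j+1}&\le cD_{j+1}t_j,\label{t}\\
E_{j+1}&\le cD_jD_{j+1}+c^2D_{j+1}^2E_j.\label{E}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $u_j,u_{j+1}$ have been found with $|[u_j,u_{j+1}]|\le D_j$. If they are parallel, stop. Otherwise complete $u_j$ to a basis $u_j,u'$ of $L_j$ and put $u_{j+2}=ku_j+qu'$ with $k$ prime to $q$. This vector is primitive, $|[u_j,u_{j+2}]|=q$, and
\[
[u_{j+2},u_{j+1}]=(k+\omega)[u_j,u_{j+1}]
\]
with $\omega\in\R$ independent of $k$. We can choose $k$ with $|k+\omega|\le\vartheta$, and then $|[u_{j+1},u_{j+2}]|\le D_{j+1}$.

Any three vectors satisfy
\begin{equation}\label{three}
[u,v]w+[v,w]u+[w,u]v=0.
\end{equation}
Applying this to $u_j,u_{j+1},u_{j+2}$ we get, for any $\xi$,
\[
qt_{j+1}\le D_{j+1}t_j+D_jt_{j+2}.
\]
Since $D_jD_{j+2}\le\vartheta^2D^2$, the inequality \eqref{t} for $j+1$ implies \eqref{t} for $j$. If $\xi=u_J/|u_J|$ then $t_J=0$, so \eqref{t} holds for all $j<J$.

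If the construction stops with $u_J,u_{J+1}$ parallel, take this $\xi$. Otherwise let $\xi$ be a limit point of the vectors $u_J/|u_J|$, so that \eqref{t} holds for all $j$ and $t_j\to0$. In this case no $t_j$ vanishes, for then $t_{j+1}$ would vanish too and the construction would have stopped. Hence $u_j$ leaves every finite subset of $L_1\cup L_2$, and the sequence leads to $\xi$.

Finally, \eqref{three} applied to $u_j,u_{j+1},\xi$ gives $t_j|u_{j+1}|\le D_j+t_{j+1}|u_j|$. Multiplying by $cD_{j+1}$ and using \eqref{t} on both sides gives \eqref{E}.
\end{proof}

Put $v_0=(1,0)$, $v_h=u_{2h}$ for $h\ge1$, and $w_h=g^{-1}u_{2h+1}$ for $h\ge0$. Then
\begin{equation}\label{chain}
\dots,w_2,w_1,w_0,v_0,v_1,v_2,\dots
\end{equation}
is a chain for $S$. Since $g$ preserves lengths and determinants, \eqref{tangent} gives
\begin{equation}\label{QE}
|Q(v_h)|\le\sqrt{1+\lambda^{-2}}\,E_{2h}\quad(h\ge1),\qquad
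|Q(w_h)|\le\sqrt{1+\lambda^{-2}}\,E_{2h+1}\quad(h\ge0).
\end{equation}

\section{The Hall ray at $i$}\label{ray}

Here we prove that every $\lambda>3$ lies in $\M_i$. The value $3$ is covered by \cite[\S4]{AD} and appears again in \S\ref{dim}. Let $n\ge3$ be the integer with $n<\lambda\le n+1$, and put
\[
M=\frac{1+n\lambda}{\lambda-n}\ge n^2+n+1\ge13.
\]
We will need the inequality
\begin{equation}\label{room}
3-\frac9\lambda\ge\frac{9.75}M.
\end{equation}
It holds because the left side equals $30/(3M+1)$ when $n=3$ and exceeds $\frac34$ when $n\ge4$.

Let $z=i$ and let $g$ be the clockwise rotation through $\arctan\lambda$. Take $w_0=(1,n)$. Then $u_1=gw_0=\sigma(M,-1)$ with $\sigma>0$. From $\sigma^2(M^2+1)=|u_1|^2=n^2+1<M$ we get $\sigma^2<1/M$ and $\sigma|u_1|<1$. Choose
\[
u_2=v_1=(\ell,3),\qquad \ell\equiv1\pmod 3,\qquad|\ell+3M|\le\tfrac32.
\]
Proposition \ref{greedy} applies with $q=3$, $D=\frac32M^{-1/2}$ and $c=0.35$. It gives a geodesic $S$ with the chain \eqref{chain}. The link $v_0,w_0$ has determinant $n$ and all other links have determinant $\pm3$.

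Since $t_2\le t_1$, the vector $\xi$ is not a multiple of $(1,0)$. Let it represent $\alpha\in\R$. By \eqref{t},
\[
|\ell-3\alpha|\le cD\sigma|\alpha+M|\le0.05\,|\alpha+M|.
\]
Together with $|\ell+3M|\le\frac32$ this gives $|\alpha+M|<0.51$ and $|\ell-3\alpha|<0.03$. The other endpoint of $S$ is
\[
\beta=\frac{\alpha-\lambda}{\lambda\alpha+1}=\frac{|\alpha|+\lambda}{\lambda|\alpha|-1}\in(0,1).
\]
We take $Q(X,Y)=(X-\alpha Y)(X-\beta Y)/(\beta-\alpha)$.

\begin{lemma}\label{small}
Every vector $v$ of the chain other than $v_0$ satisfies
\[
|Q(v)|\le\frac{0.85}M<Q(v_0)<\frac1{M-1}\le\frac1{4n}.
\]
\end{lemma}

\begin{proof}
The bounds for $Q(v_0)$ follow from $M-1<\beta-\alpha<M+2$ and $M\ge n^2+n+1\ge13$. Next,
\[
E_1=\frac{\sigma|u_1|\,|\alpha+M|}{\sqrt{1+\alpha^2}}<\frac{0.51}{M-1},
\qquad E_{j+1}\le\frac{0.7875}M+0.0213\,E_j.
\]
By induction $E_j\le0.805/M$ for all $j$. Now use \eqref{QE} and $\sqrt{1+\lambda^{-2}}<1.055$.
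\end{proof}

Suppose that some $p\in\G i$ has $\sinh\delta(p,S)<1/\lambda$, and let $H=H_p$. This form is equivalent to $X^2+Y^2$, so its bilinear form is integral on $\Z^2$. The next lemma reduces the possible positions of $p$ to at most four for each link.

\begin{lemma}\label{local}
There is a link $v,w$ with the following property. Put $q=|[v,w]|$ and choose signs so that $v\equiv w\pmod q$. Then $\big(H(v),H(w),H(v,w)\big)$ is one of
\[
(1,q^2+1,1),\quad(q^2+1,1,1),\quad(2,5,-1),\quad(5,2,-1),
\]
where the last two require $q=3$.
\end{lemma}

\begin{proof}
Rescale $\xi,\eta$ so that $|[\xi,\eta]|=1$ and $H(\xi)=H(\eta)=A$. Put $C=H(\xi,\eta)$. By \eqref{cot} and \eqref{Hdet} we have $|C|<1/n$ and $A=\sqrt{1+C^2}<1.06$. As the chain leads to $\xi$ and to $\eta$, it has a link of the form
\[
v=s(\xi+a\eta),\qquad w=s'(\eta+b\xi),\qquad |a|,|b|\le1.
\]
Here $q=|ss'|(1-ab)$ is $3$ or $n$. Lemma \ref{small} gives $s^2|a|=|Q(v)|\le1/(4q)$, while $H(v)\ge1$. Therefore
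\[
|a|\le\frac{A(1+a^2)+2|Ca|}{4q}.
\]
Inserting $|a|\le1$ on the right gives $|a|<\frac14$, and inserting this gives $|a|<1/(3q)$. The same bound holds for $b$. So the integer $k=H(v,w)$ satisfies
\[
|k|=\frac{q\,|C(1+ab)+A(a+b)|}{1-ab}\le\frac{\frac{82}{81}+\frac23\cdot1.06}{\frac{80}{81}}<2.
\]

The signs can be chosen as stated: we have $v_0\equiv w_0\pmod n$, and two primitive vectors of determinant $\pm3$ agree up to sign modulo $3$. Then
\[
H(v)\equiv H(w)\equiv k\pmod q,\qquad H(v)H(w)=k^2+q^2.
\]
If $k=0$ then $H(v)=H(w)=q$, and $H$ takes the non-integral value $2/q$ at $(v-w)/q\in\Z^2$. So $k=\pm1$. Write $H(v)=rq+k$ and $H(w)=r'q+k$. If $k=1$ then $r,r'\ge0$ and $qrr'+r+r'=q$, so $\{r,r'\}=\{0,q\}$. If $k=-1$ then $r,r'\ge1$ and $q(rr'-1)=r+r'$. As $q\ge3$, this forces $q=3$ and $\{r,r'\}=\{1,2\}$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main} (i)}
Take the link of Lemma \ref{local} and write $k=H(v,w)$, $B=B(v,w)$. By \eqref{dist}, it is enough to show that
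\[
\Delta=|H(w)Q(v)+H(v)Q(w)-kB|\ge q^2/\lambda,
\]
for this contradicts the choice of $p$.

First let $(v,w)=(v_0,w_0)$, so that $q=n$. Since $w-v=(0,n)$,
\[
(n^2+1)Q(v)+Q(w)-B=n^2\big(Q(1,0)+Q(0,1)\big)=n^2\,\frac{1+\alpha\beta}{\beta-\alpha}=-\frac{n^2}\lambda.
\]
Eliminating $B$, we find that in the four cases of Lemma \ref{local} the number $\Delta$ is the absolute value of
\[
\frac{n^2}\lambda,\quad\frac{n^2}\lambda+n^2\big(Q(v)-Q(w)\big),\quad
\frac9\lambda+15Q(v)+3Q(w),\quad\frac9\lambda+12Q(v)+6Q(w),
\]
respectively. Each is at least $q^2/\lambda$, because $|Q(w)|<Q(v)$ by Lemma \ref{small}.

For any other link $q=3$, and we label the link so that $w\ne v_0$. By \eqref{Blow} and Lemma \ref{small},
\[
|B|\ge3-\frac43\cdot\frac1{12}\cdot\frac{0.85}M>3-\frac{0.1}M.
\]
Suppose that $(v,w)=(v_0,v_1)$ and $H(w)=10$. These vectors are congruent modulo $3$ by the choice of $\ell$, so $k=1$. Also
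\[
B=\frac{(\ell-3\alpha)+(\ell-3\beta)}{\beta-\alpha}<0\qquad\text{and}\qquad10Q(v)+Q(w)>0.
\]
Hence $\Delta\ge|B|$. In all remaining cases Lemma \ref{small} gives
\[
H(w)|Q(v)|+H(v)|Q(w)|\le\frac{\max\big(11\cdot0.85,\ \frac{13}{12}+10\cdot0.85,\ 7\cdot\frac{13}{12}\big)}M<\frac{9.6}M.
\]
Either way $\Delta>3-9.7/M>9/\lambda$ by \eqref{room}.

Thus no such $p$ exists. By \eqref{tangent} and Lemma \ref{near}, the billiard induced by $S$ has $\lambda_i=\lambda$. \qed

\section{Billiards and sequences}\label{seq}

We now prove Theorem \ref{below}. The argument extends the analysis of \cite[\S\S7--8]{AD} from the level $\tau$ to the level $3$.

An improper billiard is induced, up to direction, by some $\langle\alpha,\infty\rangle$ with $0\le\alpha\le\frac12$. As noted in \cite[\S4]{AD}, it has $\lambda_i\ge3$, since the points $i$ and $\frac12(1+i)$ give $\sinh\delta=\alpha$ and $1-2\alpha$.

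A proper billiard corresponds to a doubly infinite sequence $(k_j)$ of positive integers, taken up to shifts, and reversing the billiard reverses the sequence (see \cite[\S6]{AD}). For each $j$ the billiard is induced by $\langle k_j+a,-b\rangle$, where
\[
a=[0;k_{j+1},k_{j+2},\dots],\qquad b=[0;k_{j-1},k_{j-2},\dots].
\]
The arcs of these geodesics over $0\le\operatorname{Re}z\le k_j$ are $\G$-images of consecutive pieces that make up a single geodesic. The $j$th arc lies in the ideal triangles with vertices $h,h+1,\infty$ for $0\le h<k_j$, each of which consists of six copies of $\T$. By Lemma \ref{near} and \eqref{dist0}, $\lambda_i^{-1}$ is therefore the infimum of
\begin{equation}\label{XY}
\frac{|XY-y^2|}{y(X+Y)},\qquad X=x+b,\quad Y=k_j+a-x,
\end{equation}
over all $j$ and all points $x+iy$ of the form $h+i$ with $0\le h\le k_j$ or $h+\frac12(1+i)$ with $0\le h<k_j$.

\begin{lemma}\label{alt}
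If $\lambda_i<3$, then exactly one of any two consecutive $k_j$ equals $1$.
\end{lemma}

\begin{proof}
Let $r=[k_j;k_{j-1},\dots]$ and $r'=[k_{j+1};k_{j+2},\dots]$. The point $k_j+i$ gives
\begin{equation}\label{bond}
\frac{|r-r'|}{1+rr'}>\frac13.
\end{equation}
This fails if $r,r'\in(1,2)$, so $k_j$ and $k_{j+1}$ are not both $1$. Suppose both are at least $2$. After a reversal we may assume $r\le r'$. The left side of \eqref{bond} is then less than $1/r$, so $k_j=2$, and \eqref{bond} becomes $1-b>7a+3ab$. The point $1+i$ gives $2a+3ab>2(1-b)$. These two inequalities are incompatible.
\end{proof}

So we need only consider sequences $(\dots,1,n_0-2,1,n_1-2,1,\dots)$ with all $n_j\ge4$. Since
\[
1+[n_1-2;1,n_2-2,1,\dots]=\mcf{n_1,n_2,\dots},
\]
these are the sequences of the billiards $\B_\bn$.

\subsubsection*{Proof of Theorem \ref{below}}
At the entry $1$ between $n_j-2$ and $n_{j+1}-2$ we have $a=1/(U-1)$ and $b=1/(V-1)$, where $U=U_j$ and $V=V_j$. The values of \eqref{XY} at $\frac12(1+i)$, $i$ and $1+i$ are
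\begin{equation}\label{triple}
\frac{U+V}{UV-1},\qquad\frac{UV+1-2U-V}{UV-1},\qquad\frac{UV+1-U-2V}{UV-1}.
\end{equation}
Their minimum is $1/\Phi(U,V)$. It is at most $\frac12$, because their mean with weights $3,1,1$ is $\frac25(UV+1)/(UV-1)$ and $UV>9$.

At an entry $k\ge2$ we have $a,b>\frac23$. The points $i$ and $k+i$ give values already counted at the neighboring entries. For the other points $h+i$ we have $X,Y>\frac53$, so \eqref{XY} exceeds $\frac8{15}$. For the points $h+\frac12(1+i)$ we have $X,Y>\frac76$, so it exceeds $\frac{20}{21}$. These values do not affect the infimum, which proves the first statement.

The three numbers \eqref{triple} exceed $\frac13$ if and only if
\begin{equation}\label{ineq}
(U-3)(V-3)<10,\qquad(2U-3)(V-3)>5,\qquad(U-3)(2V-3)>5.
\end{equation}
The second inequality fails if $n_j=n_{j+1}=4$, for then $U,V<4$. Assume that no two consecutive entries equal $4$. Every $U_j$ and $V_j$ is at least $\mcf{4,4,\dots}=2+\sqrt3$. So one that begins with $n$ lies in $(n-0.27,n)$, and one that begins with $4$ exceeds $4-1/4.73>3.788$. The last two products in \eqref{ineq} are then always greater than $0.788\cdot6.46>5.09$. By the same bounds, the first inequality restricts the pair $(n_j,n_{j+1})$, up to order, to
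\begin{equation}\label{pairs}
(4,n)\ \text{with}\ 5\le n\le15,\qquad(5,n)\ \text{with}\ 5\le n\le9,\qquad(6,6).
\end{equation}
Thus under either of the conditions $\sup_j\Phi(U_j,V_j)<3$ and $\sup_j(U_j-3)(V_j-3)<10$, the points $(U_j,V_j)$ have compact closure. Applying \eqref{ineq} on this closure shows that the two conditions are equivalent. \qed

\section{The spectrum below $3$}\label{dim}

\subsubsection*{Proof of Theorem \ref{main} (ii)}
Call a word {\it admissible} if each pair of consecutive entries occurs, up to order, in \eqref{pairs}. Let $\mathcal E$ be the compact set of all $\mcf{n_1,n_2,\dots}$ with admissible entries. By \S\ref{seq},
\[
\M_i\cap(0,3)\subset\Phi(\mathcal E\times\mathcal E).
\]
As $\Phi$ is Lipschitz on $\mathcal E\times\mathcal E$, it suffices to show that $\mathcal E$ has upper box dimension less than $0.45$.

The elements of $\mathcal E$ that begin with the word $W=(n_1,\dots,n_m)$ form a set of diameter $O(r(W))$, where
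\[
r(W)=\prod_{j=1}^m(n_j-0.27)^{-2}.
\]
Put $\omega_n=(n-0.27)^{-0.9}$. In the following table the digits are divided into five classes. The first row is an upper bound for the sum of $\omega_n$ over the class, and the second defines numbers $p_n$. The third is the resulting upper bound for $\sum\omega_{n'}p_{n'}$, summed over the $n'$ that may follow $n$.
\[
\begin{array}{c|ccccc}
n&4&5&6&7,8,9&10,\dots,15\\\hline
\sum\omega_n&0.31&0.25&0.21&0.49&0.65\\
p_n&20&21&15&12&7\\
\sum\omega_{n'}p_{n'}&18.83&20.48&14.6&11.45&6.2
\end{array}
\]
Each entry of the third row is less than $0.98\,p_n$. By continuity there is an $s<0.45$ such that $\sum(n'-0.27)^{-2s}p_{n'}\le0.99\,p_n$ for every $n$. The sum of $r(W)^s$ over admissible words of length $m$ is then $O(0.99^m)$, so the sum over all admissible words converges.

For small $\epsilon>0$, cut each admissible sequence at the first place where $r$ drops below $\epsilon$. The resulting words have $r(W)\ge\epsilon/225$, so there are $O(\epsilon^{-s})$ of them. They give a cover of $\mathcal E$ by sets of diameter $O(\epsilon)$. \qed

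\subsubsection*{Proof of Theorem \ref{main} (iii)}
We use sequences with entries $5$ and $6$. Then $U_j,V_j\ge\varepsilon=\frac12(5+\sqrt{21})$. Since $(\varepsilon-2)(\varepsilon-3)=5$, the first number in \eqref{triple} is the least. So
\[
\Phi_j:=\Phi(U_j,V_j)=\frac{U_jV_j-1}{U_j+V_j},
\]
which is strictly increasing in each entry of $\bn$. If there is just one $6$, then $\Phi_j=\Phi(\varepsilon+1,\varepsilon)=\tau$ on either side of it, and $\Phi_j<\Phi(5,5)<\tau$ elsewhere. By uniform continuity there are numbers $\epsilon_k\to0$ such that
\begin{equation}\label{window}
\Phi_j\le\tau+\epsilon_k\quad\text{if at most one $n_h$ with $|h-j|<k$ equals $6$.}
\end{equation}

Given $t>\tau$, choose $k$ with $\tau+\epsilon_k<t$. The sequence whose only sixes are $n_{-2k}$ and $n_0$ has $\Phi_0=t'$ for some $t'>\tau$. Choose $L\ge k$ with $\tau+\epsilon_L<t'$. Now modify this sequence by letting each of $n_{2L},n_{4L},n_{6L},\dots$ be $5$ or $6$ arbitrarily. By \eqref{window} every resulting sequence has $t'\le\lambda_i(\B_\bn)<t$, and $\Phi_j<t'$ for $|j|\ge L$. Hence $\lambda_i(\B_\bn)=\Phi_j$ for some $|j|<L$.

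For each such $j$, the number $\Phi_j$ is a fixed nonconstant fractional linear function of $Z=\mcf{n_{2L},n_{2L+1},\dots}$. Two sequences that first differ at $n_{2hL}$ give values of $Z$ at distance at least $6^{-4hL}$. So the set of all $Z$ has Hausdorff dimension at least $\log2/(4L\log6)$. Divide it into finitely many pieces according to the index $j$ at which the supremum is attained. One piece has positive dimension, and so does its image in $\M_i\cap(0,t)$. \qed

\subsubsection*{Proof of Theorem \ref{main} (iv)}
Consider
\[
\bn=(\dots,8,4,8,4,9,5,4,8,4,8,\dots),\qquad n_0=9,\quad n_1=5.
\]
The number $\theta=1/\mcf{4,8,4,8,\dots}$ satisfies $\theta^2-8\theta+2=0$, so
\[
(U_0-3)(V_0-3)=(2-\theta)(6-\theta)=10.
\]
For $j\ne0$ this product is less than $6$. Thus $\lambda_i(\B_\bn)=3$. Replacing one $8$ by a $7$ makes the product at $j=0$ smaller than $10$, so Theorem \ref{below} gives a point of $\M_i$ below $3$. As the altered entry moves off to infinity, $\Phi(U_0,V_0)$ tends to $3$, and hence so do these points. \qed

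\section{Other points}\label{pts}

Let $z=x+iy\in\T$ with $x>0$, and put $N=|z|^2$. For Theorem \ref{other} we use chains with links of determinant $\pm1$. The following criterion replaces Lemma \ref{local}.

\begin{lemma}\label{cells}
Suppose that $S$ has a chain in which every link $v,w$, taken in either order, satisfies $|[v,w]|=1$ and
\begin{equation}\label{crit}
x|B(v,w)|-|NQ(v)+Q(w)|\ge y/\lambda.
\end{equation}
Then $\sinh\delta(\G z,S)\ge1/\lambda$.
\end{lemma}

\begin{proof}
Let $F(v)$ be the set of $p\in\HH$ for which $v$ minimizes $H_p$ on $\Z^2\setminus\{0\}$. When $v=(1,0)$ this is the convex set where $|p-h|\ge1$ for all $h\in\Z$. It is a union of copies of $\T$ and meets $\G z$ in the points $h\pm x+iy$.

Given a link, use $\G$ to make $v=(1,0)$ and $w=(0,1)$, and write $B=B(v,w)$. Adding \eqref{crit} for the two orders gives $|Q(v)+Q(w)|\le\frac12|B|$. The equation of $S$ is $Q(v)|p|^2+B\operatorname{Re}p+Q(w)=0$. So $S$ meets the unit circle at a point with $|\operatorname{Re}p|\le\frac12$, which lies in $F(v)\cap F(w)$.

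Each link thus marks a point of $S$. By convexity, $F(v)$ contains the arc of $S$ between the points marked by the two links at $v$. If the chain ends at $v$, then $F(v)$ contains the ray from the last marked point to the endpoint. Along an infinite end of the chain the marked points tend to the endpoint, since $F(v)$ lies in the horoball $H_p(v)\le2/\sqrt3$. So these arcs and rays cover $S$, and we may discard any arcs that are single points. By Lemma \ref{near} it suffices to consider $\G z\cap F(v)$ for the remaining $v$.

With $v,w$ as above, \eqref{dist0} shows that we must prove $|f(X)|\ge y/\lambda$ for $X\in\pm x+\Z$, where
\[
f(X)=Q(Xv+w)+y^2Q(v).
\]
By \eqref{crit} the values $f(\pm x)=NQ(v)+Q(w)\pm xB$ have opposite signs and absolute value at least $y/\lambda$. If the chain ends at $v$, then $f$ is linear and we are done. Otherwise the other neighbor of $v$ is $\pm(m,1)$, where $m\ne0$ because the arc is not a point, and the same statement holds for $f(m\pm x)$. The quadratic $f$ then has one zero in each of the disjoint intervals $(-x,x)$ and $(m-x,m+x)$, and $|f|\ge y/\lambda$ outside them. These intervals contain no point of $\pm x+\Z$.
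\end{proof}

\begin{proposition}\label{rayz}
Every $\lambda>y/x$ belongs to $\M_z$.
\end{proposition}

\begin{proof}
Note that $\lambda>\sqrt3$. Put
\[
\kappa=x-\frac y\lambda\in(0,\tfrac12),\qquad M=\frac N\kappa>2,\qquad P=M-2x+\kappa\ge\frac1\kappa-1+\kappa\ge\frac32.
\]
The matrix $R=y^{-1}\left(\begin{smallmatrix}x&-N\\1&-x\end{smallmatrix}\right)$ has determinant $1$ and trace $0$ and fixes $z$, so it is a quarter turn for $H_z$. In \S\ref{chains} we may therefore take
\[
g^{-1}=\frac{y}{\sqrt{\kappa P}}\,(R-\lambda^{-1}I)=\frac1{\sqrt{\kappa P}}\begin{pmatrix}\kappa&-N\\1&\kappa-2x\end{pmatrix}.
\]
Let $w_0=(0,1)$. Then $u_1=gw_0=\sigma(M,1)$, where
\[
\sigma^2=\frac\kappa P\le\frac1{2M-1}\le\frac2{3M}\le\frac13.
\]
Let $u_2=v_1=(m,1)$ with $m=\lceil M\rceil$. Apply Proposition \ref{greedy} with $q=1$, $D=\sigma$ and $c=\frac{10}9$.

As before, $t_2\le t_1$ shows that $\xi$ represents a real number $\alpha$. Write $\alpha=M+e$. By \eqref{t},
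\[
|\alpha-m|\le\tfrac59\sigma^2|e|\le\tfrac5{27}|e|,
\]
whence $0\le e<\frac54$. The other endpoint is
\begin{equation}\label{beta}
\beta=\frac{\kappa\alpha-N}{\alpha-2x+\kappa}=\frac{\kappa e}{P+e}.
\end{equation}
Thus $0\le\beta\le e/(2\alpha-1)$, which gives $\alpha-\beta\ge M$ and $\alpha\beta\le e(2+e)/(3+2e)<\frac34$. We also have
\begin{equation}\label{sym}
\alpha+\beta\ge m.
\end{equation}
This is clear if $\alpha\ge m$. Otherwise $e<1$, and $\beta\ge\frac35\sigma^2e\ge m-\alpha$.

Take $Q(X,Y)=(X-\alpha Y)(X-\beta Y)/(\alpha-\beta)$. Since $|m-\alpha|(m-\beta)\le\frac{25}{36}\sigma^2(M+1)<\frac34$, we get
\begin{equation}\label{first}
0<Q(v_0)\le1/M,\qquad|Q(w_0)|,\ |Q(v_1)|\le\tfrac34Q(v_0).
\end{equation}
Next, $E_1=\sigma^2e\,|M-z|/|\alpha-z|\le\frac5{12}$. So \eqref{E} gives $E_2<\frac14$ and then, by induction,
\[
E_j\le\big(\tfrac5{36}+\tfrac{25}{324}\cdot\tfrac14\big)\sigma^2<0.16\,\sigma^2\qquad(j\ge3).
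\]
By \eqref{QE}, all vectors of the chain other than $w_0,v_0,v_1$ have $|Q|\le1/(8M)$.

We now verify \eqref{crit}, whose right side is $x-\kappa$. In a link not containing $v_0$, one vector has $|Q|\le3/(4M)$ and the other has $|Q|\le1/(8M)$. By \eqref{Blow} the left side of \eqref{crit} is at least
\[
x\Big(1-\frac3{8M^2}\Big)-\frac{7N}{8M}\ge x-\frac{31}{32}\cdot\frac NM>x-\kappa.
\]
For a link $v_0,w$, it follows from \eqref{first} that in either order the left side is at least
\[
x|B(v_0,w)|-NQ(v_0)-Q(w).
\]
For $w=w_0$ this is $\big(x(\alpha+\beta)-N-\alpha\beta\big)/(\alpha-\beta)$, which equals $x-\kappa$ by \eqref{beta}. For $w=v_1$ it is at least
\[
\frac{x(2m-\alpha-\beta)-N-(m-\alpha)(m-\beta)}{\alpha-\beta}=x-\kappa+\frac{(m-2x)(\alpha+\beta-m)}{\alpha-\beta},
\]
and the last term is nonnegative by \eqref{sym}. Lemma \ref{cells} and \eqref{tangent} now show that the billiard induced by $S$ has $\lambda_z=\lambda$.
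\end{proof}

\subsubsection*{Proof of Theorem \ref{other}}
The billiard induced by $\langle0,\infty\rangle$ is the left side of $\T$ and has $\lambda_z=y/x$. With Proposition \ref{rayz} this proves the first statement.

For the second we adapt the packing argument of \cite[\S2]{AD}. The hyperbolic sines of the distances from $z$ to the three sides of $\T$ are
\[
\frac xy,\qquad\frac{1-2x}{2y},\qquad\frac{N-1}{2y}.
\]
The hypotheses say that the first distance, call it $\delta_0$, is the largest. Suppose that $\delta(\G z,S)>\delta_0$ for some geodesic $S$. If $\gamma\in\G$ and $\gamma'$ is one of the three generating reflections, then $\gamma z$ and $\gamma\gamma'z$ are at most $2\delta_0$ apart, so they lie on the same side of $S$. Hence all of $\G z$ lies on one side of $S$. This is impossible, since $\G z$ accumulates at every boundary point. So every billiard has $\lambda_z\ge y/x$. \qed

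\end{document}
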